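\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\e{\epsilon}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cI{{\mathcal I}}
\def\cE{{\mathcal E}}
\def\be{{\mathbf e}}
\def\bc{{\mathbf c}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Law of large numbers for energy superdiffusion]{A law of large numbers for the superdiffusion of energy in stochastic harmonic chains with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an infinite harmonic chain with coupling $|x|^{-\theta}$ and a local noise conserving energy and momentum. For every $\theta>1$ we prove that the random empirical measure of the energy converges in probability, locally uniformly in time, to the solution of a fractional diffusion equation. The exponent is $\frac{3}{7-\theta}$ for $\theta\le3$ and $\frac34$ for $\theta>3$. This limit was known only for $\theta>2$, and only after averaging over the noise and over time. The initial data may be deterministic, provided that they carry no macroscopic energy at or below a critical wave number. We show that this wave number is sharp by finding the asymptotics for all initial configurations of finite energy. The results also hold for unpinned short-range chains and for pinned chains with $1<\theta<\frac52$.
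\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background : Superdiffusion of the mean energy}

Harmonic chains with a conservative noise are among the few models in which anomalous heat transport can be established rigorously \cite{BBO}. The positions $q=(q_x)_{x\in\Z}$ and the momenta $p=(p_x)_{x\in\Z}$ solve the Stratonovich equation
\begin{align}\label{eq:pq}
dq=p\,dt,\qquad dp=-\alpha*q\,dt+\sqrt\gamma\sum_{x\in\Z}A_xp\circ dw_x .
\end{align}
Here $\alpha$ is the interaction potential, the $w_x$ are independent Brownian motions, and $A_x$ generates the rotations of $(p_{x-1},p_x,p_{x+1})$ about the axis $(1,1,1)$.

For unpinned chains with exponentially decaying $\alpha$, the $\frac34$-fractional diffusion equation was first derived through a phonon Boltzmann equation \cite{BOS,KJO}. Jara, Komorowski and Olla \cite{JKO} then obtained it directly from \eqref{eq:pq}. See also \cite{BGJ} for a related model, \cite{KO} for data containing mechanical energy, and \cite{KO26} for chains coupled to heat baths. Suda \cite{Su} studied the potential
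\begin{align}\label{eq:poly}
\alpha_x=-|x|^{-\theta}\quad(x\ne0),\qquad \alpha_0=\nu+2\sum_{x\ge1}x^{-\theta},\qquad\theta>1,
\end{align}
without pinning ($\nu=0$). He obtained the exponent $\frac3{7-\theta}$ for $2<\theta\le3$ and $\frac34$ for $\theta>3$, and posed the range $1<\theta\le2$ as an open problem. His later paper \cite{Su2} treats the mechanical energy, but not the thermal energy, in that range.

All these results concern expectations. They do not say whether the energy of a single realization of the chain follows the macroscopic equation. Komorowski, Olla and Simon \cite{KOS} recently proved such a law of large numbers for a diffusive model, the pinned chain with velocity flips. Their result is integrated in time and assumes a fourth moment bound on the data. They name the superdiffusive, momentum conserving case as a direction for further work.

\subsection{The random energy for all $\theta>1$}

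We answer both questions for the dynamics \eqref{eq:pq}. Theorem \ref{thm1} says that, for every $\theta>1$, the random energy profile converges in probability to the solution of
\begin{align*}
\partial_tW=-(2\pi)^{-\sigma}C_{\theta,\gamma_0}(-\Delta)^{\sigma/2}W,\qquad
\sigma=\begin{cases}\frac6{7-\theta}&1<\theta\le3,\\ \frac32&\theta>3.\end{cases}
\end{align*}
The table compares it with the closest earlier results.

\begin{center}\small
\begin{tabular}{|c||c|c|c|c|}\hline
&Model&Limit&Convergence&In time\\ \hline\hline
\cite{JKO}&short range, unpinned&fractional&of the mean&integrated\\ \hline
\cite{Su}&$\theta>2$&fractional&of the mean&integrated\\ \hline
\cite{KOS}&pinned, velocity flips&diffusive&in probability&integrated\\ \hline
Here&$\theta>1$ or short range&fractional&in probability&locally uniform\\ \hline
\end{tabular}
\end{center}

The scaling can be understood as follows. A phonon with a small wave number $k$ travels at speed $\omega'(k)/2\pi$ for a time of order $(\gamma k^2)^{-1}$, where $\omega$ is the dispersion relation. Its free path reaches the macroscopic length $\e^{-1}$ when $|k|$ is of order $\kappa$, where $\gamma\kappa^2\asymp\e\,\omega'(\kappa)$. Such phonons are created at rate $\gamma\kappa^3$, and this sets the time scale.

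In \cite{JKO,Su} the initial energy spectrum is assumed to be bounded in $\mathbb L^2(\T)$. We assume only that the initial energy at wave numbers $O(\kappa)$ is negligible. Theorem \ref{thm2} removes this assumption too. It gives a deterministic approximation of the profile that is uniform over all configurations of bounded energy, and it shows that the scale $\kappa$ is sharp. It holds for a general class of potentials. To our knowledge the law of large numbers is new even for the nearest neighbor chain.

The reason given in \cite{Su} for excluding $\theta\le2$ is the irregularity of $\widehat\alpha'$. An integral representation shows that $\widehat\alpha'$ is singular only at $k=0$ (Lemma \ref{lem:disp}). Most of our work therefore goes into the pathwise and uniform statements. We replace the Laplace transform method of \cite{JKO,Su} by It\^o's formula for an approximate eigenfunction of the generator. Its construction adapts Mellet's auxiliary test function for kinetic equations \cite{M}, and is related to the quadratic correctors of \cite{BGJ}. The resulting martingale is controlled by a delocalization estimate valid for every initial configuration (Proposition \ref{prop:deloc}). The starting point of that estimate is a fourth order analogue of the $\mathbb L^2$ bound for Wigner functions in \cite{JKO}.

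Section 2 fixes the notation and Section 3 defines the dynamics. Theorems \ref{thm1} and \ref{thm2} are stated in Section 4. Section 5 deduces the first from the second, and Section 6 proves the second. Three elementary computations are left to the appendices.

\section{Notations}

We identify the torus $\T$ with $[-\frac12,\frac12)$, and $|k|$ is the distance from $k$ to $0$ in $\T$. The Fourier transforms on $\Z$ and on $\R$ are
\[
\widehat g(k):=\sum_{x\in\Z}e^{-2\pi ikx}g_x,\qquad \widetilde J(\xi):=\int_\R dy\,e^{-2\pi i\xi y}J(y).
\]
We write $\mathbb S(\R)$ for the Schwartz space and $C_0(\R)$ for the continuous functions vanishing at infinity. The $\ell^2$ norm is $\|\cdot\|$ and the supremum norm is $\|\cdot\|_\infty$. For a matrix, $|\cdot|$ is the operator norm, $\top$ the transpose and $*$ the conjugate transpose. We put
\[
I:=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\Pi:=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad\Omega:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
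\]
The relation $g\lesssim g'$ means $g\le Cg'$ for a constant $C$. We write $g\asymp g'$ if $g\lesssim g'\lesssim g$, and $g\sim g'$ if $g/g'\to1$. The letter $c$ denotes positive constants.

\section{The dynamics}

\subsection{Interaction potential}

Let $\omega:=\sqrt{\widehat\alpha}$. We assume the following.

\smallskip
$(h.1)$ $\alpha\in\ell^1(\Z)$, $\alpha_x=\alpha_{-x}\le0$ for $x\neq0$, and $\nu:=\widehat\alpha(0)\ge0$.

$(h.2)$ On $\T\setminus\{0\}$, the function $\widehat\alpha$ is positive and of class $C^1$.

$(h.3)$ $\omega'(k)>0$ for small $k>0$, and there is $a\in(-1,\frac12)$ such that $\omega'(\zeta k)/\omega'(k)\to\zeta^a$ as $k\downarrow0$ for every $\zeta>0$.
\smallskip

\noindent Since $\widehat\alpha(k)=\nu+\sum_{z\ne0}|\alpha_z|(1-\cos2\pi kz)$, these conditions imply $\omega(k)\gtrsim|k|$.

By Lemma \ref{lem:disp}, the potential \eqref{eq:poly} satisfies them in two cases:
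\begin{itemize}
\item $\nu=0$ and $\theta>1$, with $a=\frac12\min\{\theta-3,0\}$;
\item $\nu>0$ and $1<\theta<\frac52$, with $a=\theta-2$.
\end{itemize}
An exponentially decaying potential with $(h.1)$, $(h.2)$ and $\nu=0$ satisfies $(h.3)$ with $a=0$.

\subsection{Wave function and energy}

A configuration is a pair $u=(l,p)\in\ell^2(\Z;\R^2)$, where $\widehat l$ stands for $\omega\widehat q$. Its wave function is $\psi:=l+ip$. The functions $|\widehat\psi|^2$ and $|\widehat u|^2$ have the same integral over any symmetric subset of $\T$. The energy at $x$ is
\begin{align*}
e_x:=\frac12p_x^2+\frac\nu2q_x^2+\frac14\sum_{z\neq0}|\alpha_z|(q_{x+z}-q_x)^2 .
\end{align*}
Here $(q_{x+z}-q_x)_x$ means the $\ell^2$ sequence with Fourier transform $(e^{2\pi ikz}-1)\widehat l(k)/\omega(k)$. The sequence $q$ itself is needed only when $\nu>0$, and then it lies in $\ell^2$. We have $\sum_xe_x=\frac12\|u\|^2=\frac12\|\psi\|^2$.

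\subsection{Stochastic noise and definition of the process}

The antisymmetric matrix $A_x$ is given by
\[
(A_xp)_{x-1}=p_x-p_{x+1},\quad(A_xp)_x=p_{x+1}-p_{x-1},\quad(A_xp)_{x+1}=p_{x-1}-p_x,
\]
with all other components zero. We set $A_xu:=(0,A_xp)$. In Fourier variables,
\begin{align}\label{eq:A}
\widehat{A_xp}(k)=i\int_\T dk'\,e^{2\pi ix(k'-k)}r(k,k')\widehat p(k'),
\end{align}
where
\begin{align*}
r(k,k')&:=4(\sin^2\pi k\,\sin2\pi k'+\sin2\pi k\,\sin^2\pi k')\\
&\phantom{:}=8\sin\pi k\,\sin\pi k'\,\sin\pi(k+k').
\end{align*}
As in \cite{JKO,Su} we use the probability densities $\be_1(k):=\frac83\sin^4\pi k$ and $\be_2(k):=2\sin^22\pi k$. For an even function $\varphi$,
\begin{align}\label{eq:rank2}
\int_\T dk'\,r(k,k')^2\varphi(k')=3\be_1(k)\int_\T\be_2\varphi+3\be_2(k)\int_\T\be_1\varphi .
\end{align}
The scattering rate
\[
R(k):=\frac14\int_\T dk'\,r(k,k')^2=\frac34(\be_1+\be_2)(k)
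\]
satisfies $R(k)\asymp|k|^2$ on $\T$, and $R(k)\sim6\pi^2k^2$ as $k\to0$. The operator $\sum_xA_x^2$ multiplies $\widehat p$ by $-4R$. So the It\^o form of \eqref{eq:pq} is
\begin{align}\label{eq:sde}
du=Gu\,dt+\sqrt\gamma\sum_xA_xu\,dw_x,\qquad G(k):=\begin{pmatrix}0&\omega(k)\\-\omega(k)&-2\gamma R(k)\end{pmatrix},
\end{align}
where $G$ acts as a Fourier multiplier. We take \eqref{eq:sde} as the definition of the dynamics, with $u(0)$ independent of the noise. It is a linear equation with bounded coefficients in a Hilbert space, so it has a unique continuous solution \cite[Chapter 7]{DZ}. It\^o's formula gives $\|u(t)\|=\|u(0)\|$ almost surely.

We split the solution into the \emph{mean wave} and the \emph{scattered wave},
\[
\bar u(t):=e^{tG}u(0),\qquad v(t):=u(t)-\bar u(t).
\]
The wave function of $\bar u(t)$ is denoted by $\bar\psi(t)$. It does not depend on the $w_x$.

\section{Main Result : Law of large numbers for the energy}

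\subsection{Polynomial decay model}

Consider \eqref{eq:poly} with $\nu=0$, and let $\gamma=\gamma_0\e^s$ with $\gamma_0>0$ and $0\le s<1$. Put $\sigma:=6/(7-\min\{\theta,3\})$. For $\theta\ne3$ let $k_\e:=\e^{(1-s)\sigma/3}$. For $\theta=3$ let $k_\e\in(0,1)$ solve $k_\e^2=\e^{1-s}|\log k_\e|^{1/2}$. Then
\[
f_{\theta,s}(\e):=\e^sk_\e^3
\]
is the time scale of \cite{Su}. Define
\begin{align*}
C(\theta)&:=\begin{cases}\dfrac{(2\pi)^\theta}{2\Gamma(\theta)\sin\frac{\pi(\theta-1)}2}&1<\theta<3,\\ 4\pi^2&\theta=3,\\ 4\pi^2\sum_{x\ge1}x^{2-\theta}&\theta>3,\end{cases}
&V_\theta&:=\frac{\min\{\theta,3\}-1}2\sqrt{C(\theta)},\\
c_\sigma&:=\frac{\pi\sigma}{3\sin\frac{\pi\sigma}2},
&C_{\theta,\gamma_0}&:=c_\sigma V_\theta^\sigma(12\pi^2\gamma_0)^{1-\sigma}.
\end{align*}
Let $P_t$ be the symmetric stable semigroup on $C_0(\R)$ with Fourier multiplier $\exp(-C_{\theta,\gamma_0}|\xi|^\sigma t)$. The empirical measure of the energy is the random measure
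\[
\langle\cE_\e(t),J\rangle:=\e\sum_{x\in\Z}e_x\Big(\frac t{f_{\theta,s}(\e)}\Big)J(\e x).
\]
On the initial data, which depend on $\e$, we assume that
\begin{align}\label{eq:thermal}
\sup_\e\e\,\E\|\psi(0)\|^2<\infty,\qquad\lim_{\e\to0}\e\int_{|k|\le Mk_\e}dk\,\E|\widehat\psi(k,0)|^2=0\quad\text{for all }M>0.
\end{align}

\begin{theorem}\label{thm1}
Let $\theta>1$ and $0\le s<1$, and assume \eqref{eq:thermal}. Then for all $T>0$ and $J\in C_0(\R)$,
\begin{align}\label{eq:main}
\lim_{\e\to0}\E\Big[\sup_{0\le t\le T}\big|\langle\cE_\e(t),J\rangle-\langle\cE_\e(0),P_tJ\rangle\big|\Big]=0 .
\end{align}
Moreover, let $W_0$ be a finite measure on $\R$.

\noindent$(1)$ If $\langle\cE_\e(0),J\rangle\to\int J\,dW_0$ in probability for all $J\in\mathbb S(\R)$, then for all $J\in C_0(\R)$,
\[
\sup_{0\le t\le T}\Big|\langle\cE_\e(t),J\rangle-\int P_tJ\,dW_0\Big|\to0\quad\text{in probability}.
\]
$(2)$ If $\E\langle\cE_\e(0),J\rangle\to\int J\,dW_0$ for all $J\in\mathbb S(\R)$, then $\E\langle\cE_\e(t),J\rangle\to\int P_tJ\,dW_0$ uniformly in $t\le T$, for all $J\in C_0(\R)$.

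\noindent In any occurrence of $\cE_\e$ above, $e_x$ may be replaced by $\frac12|\psi_x|^2$.
\end{theorem}

\begin{remark}
The hypothesis of \cite[Theorem 1]{Su} is $\sup_\e\e^2\int_\T dk\,(\E|\widehat\psi(k,0)|^2)^2<\infty$. It implies \eqref{eq:thermal} by the Cauchy--Schwarz inequality. For $\theta>2$ our constant $C_{\theta,\gamma_0}$ equals the one there. That theorem therefore follows from (2) by integrating in time.
\end{remark}

\subsection{General potentials and arbitrary initial data}

Now let $\alpha$ be any potential satisfying $(h.1)$--$(h.3)$. Let $\gamma=\gamma_\e\in(0,\gamma_0]$ be any noise strength with $\e/\gamma\to0$. Choose $\kappa=\kappa_\e\to0$ and define $f$ and $\sigma$ so that
\begin{align}\label{eq:scales}
12\pi^2\gamma\kappa^2\sim\e\,\omega'(\kappa),\qquad f:=12\pi^2\gamma\kappa^3,\qquad\sigma:=\frac3{2-a}\in(1,2).
\end{align}
Such a $\kappa$ exists because $k^2/\omega'(k)$ is continuous for small $k>0$ and tends to $0$. We use the Wigner function without averaging it:
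\[
W_\e[\psi](\xi,k):=\frac\e2\,\widehat\psi\Big(k-\frac{\e\xi}2\Big)^*\,\widehat\psi\Big(k+\frac{\e\xi}2\Big).
\]
Its integral in $k$ is $\frac\e2\sum_x|\psi_x|^2e^{-2\pi i\e\xi x}$. The next proposition, proved in Appendix \ref{app:energy}, compares this with the energy.

\begin{proposition}\label{prop:energy}
For each $\xi\ne0$, uniformly in $\psi\in\ell^2(\Z)$ as $\e\to0$,
\[
\Big|\sum_x\Big(e_x-\frac12|\psi_x|^2\Big)e^{-2\pi i\e\xi x}\Big|\le o(1)\|\psi\|^2+\int_{|k|\le2\kappa}dk\,|\widehat\psi(k)|^2 .
\]
\end{proposition}

For $\xi\neq0$ define
\[
b_\xi(\zeta):=\frac1{1+i\xi\sgn(\zeta)|\zeta|^{a-2}}\quad(\zeta\neq0),\qquad b_\xi(0):=0.
\]
As a function of $\xi$, this is the Fourier transform of an exponential law. That law describes the first free flight of a phonon with wave number $\kappa\zeta$.

\begin{theorem}\label{thm2}
Assume $(h.1)$--$(h.3)$, and let $\gamma,\kappa,f,\sigma$ be as above.

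\noindent$(1)$ Fix $\xi\ne0$ and $T>0$. For deterministic $\psi(0)\in\ell^2(\Z)$ define the deterministic function
\begin{align*}
\mathcal W_\e(\xi,t):={}&e^{-c_\sigma|\xi|^\sigma t}\int_\T dk\,b_\xi\Big(\frac k\kappa\Big)W_\e[\psi(0)](\xi,k)\\
&+\int_\T dk\,\Big(1-b_\xi\Big(\frac k\kappa\Big)\Big)W_\e[\bar\psi(t/f)](\xi,k).
\end{align*}
Then, with $o(1)$ independent of $\psi(0)$,
\[
\E\Big[\sup_{0\le t\le T}\Big|\frac\e2\sum_x|\psi_x(t/f)|^2e^{-2\pi i\e\xi x}-\mathcal W_\e(\xi,t)\Big|\Big]\le o(1)\,\e\|\psi(0)\|^2 .
\]
$(2)$ Assume \eqref{eq:thermal} with $\kappa$ in place of $k_\e$. Then all conclusions of Theorem \ref{thm1} hold with $f$ in place of $f_{\theta,s}(\e)$ and $c_\sigma$ in place of $C_{\theta,\gamma_0}$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:thermal} cannot be restricted to a bounded range of $M$. Take $\zeta>2$ and a nonzero $\phi\in\mathbb S(\R)$ with $\widetilde\phi$ compactly supported, and let $\psi_x(0)=\phi(\e x)e^{2\pi i\zeta\kappa x}$. Its spectrum lies within $O(\e)=o(\kappa)$ of $\zeta\kappa$, so there is no energy in $|k|\le M\kappa$ if $M<\zeta$. The initial profile is $W_0=\frac12|\phi|^2$. By Theorem \ref{thm2} (1) and Lemma \ref{lem:damp}, the limit profile at time $t>0$ has Fourier transform
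\[
b_\xi(\zeta)\,e^{-c_\sigma|\xi|^\sigma t}\,\widetilde W_0(\xi).
\]
By Proposition \ref{prop:energy} and \eqref{eq:low} below, this holds for $e_x$ as well as for $\frac12|\psi_x|^2$. The profile thus jumps at $t=0$, and \eqref{eq:main} fails.
\end{remark}

\begin{remark}
For the pinned potential \eqref{eq:poly} with $1<\theta<\frac52$, Theorem \ref{thm2} gives $\sigma=\frac3{4-\theta}$. For $2<\theta<\frac52$ the corresponding statement about the mean was announced without proof in \cite{Su}. We do not treat pinned chains with $\theta\ge\frac52$, nor the kinetic regime $\gamma\asymp\e$.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

We deduce it from Theorem \ref{thm2} (2). Let $a=\frac12\min\{\theta-3,0\}$, so that $\sigma=3/(2-a)$. We have $\omega'=\widehat\alpha'/(2\sqrt{\widehat\alpha})$. Hence Lemma \ref{lem:disp} gives $(h.2)$ and, as $k\downarrow0$,
\[
\omega'(k)\sim V_\theta k^a\quad(\theta\ne3),\qquad\omega'(k)\sim V_3|\log k|^{1/2}\quad(\theta=3).
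\]
This is $(h.3)$. In both cases $\e\,\omega'(k_\e)\sim V_\theta\e^sk_\e^2$. Therefore \eqref{eq:scales} holds with
\[
\kappa=\Big(\frac{V_\theta}{12\pi^2\gamma_0}\Big)^{\sigma/3}k_\e,\qquad f=V_\theta^\sigma(12\pi^2\gamma_0)^{1-\sigma}f_{\theta,s}(\e).
\]
Since $\kappa/k_\e$ is constant, the two versions of \eqref{eq:thermal} coincide. Changing the time unit from $f^{-1}$ to $f_{\theta,s}(\e)^{-1}$ turns $c_\sigma$ into $C_{\theta,\gamma_0}$. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Overview of the proof}

A Fourier mode of the energy is a quadratic form in $u$. We modify it at wave numbers of order $\kappa$ and below, so that it becomes an approximate eigenfunction of the generator with eigenvalue $-fc_\sigma|\xi|^\sigma$. The modification produces a martingale. This martingale is small if the energy does not concentrate on a few sites, which we prove in Section \ref{sec:deloc}. Finally we show that the modification sees only the mean wave, and this gives the second term of $\mathcal W_\e$.

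By homogeneity it suffices to prove (1) for $\|u(0)\|\le1$. Until the end of Section \ref{sec:proof1}, $u(0)$ is deterministic with $\|u(0)\|\le1$ unless stated otherwise, $\xi\ne0$ and $T$ are fixed, and $\e$ is small. All constants and all terms $o(1)$ are independent of $u(0)$.

We use two standard consequences of $(h.3)$, see \cite[Theorems 1.5.2 and 1.5.6]{BGT}. First, the convergence in $(h.3)$ is locally uniform in $\zeta>0$. Second, fix $a_-\in(-1,\min\{a,0\})$ and $a_+\in(\max\{a,0\},\frac12)$. Then there is $k_0>0$ for which Potter's bounds hold:
\begin{align}\label{eq:potter}
\frac12\Big(\frac k{k'}\Big)^{a_-}\le\frac{\omega'(k)}{\omega'(k')}\le2\Big(\frac k{k'}\Big)^{a_+},\qquad0<k'\le k\le k_0 .
\end{align}
Since $\omega'$ is odd, and bounded away from the origin, it follows that
\begin{align}\label{eq:potter2}
|\omega'(k)|\lesssim|k|^{a_-}\quad(k\neq0),\qquad|\omega'(k)|\lesssim\omega'(\kappa)(|k|/\kappa)^{a_+}\quad(|k|\ge\kappa),
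\end{align}
and that $\omega'(\kappa)\gtrsim\kappa^{a_+}$. Put
\[
\mu:=2-a_+\in(\tfrac32,2),\qquad\rho(k):=\min\{1,(\kappa/|k|)^\mu\}.
\]
By \eqref{eq:scales} we have $\e\lesssim\kappa^\mu$. Since $\mu>\frac32$, we obtain
\begin{align}\label{eq:rho}
\e^2=o(\kappa^3),\qquad\int_\T dk\,\rho\lesssim\kappa,\qquad\int_\T dk\,(|k|^2+\e^2)\rho^2\lesssim\kappa^3 .
\end{align}

\subsection{Time evolution of quadratic forms}

Let $\eta:=\e\xi$; at two marked places we also use $\eta=0$. Write $k_\pm:=k\pm\eta/2$, $\omega_\pm:=\omega(k_\pm)$, and likewise $R_\pm$ and $G_\pm$. For a bounded measurable $\Phi:\T\to\mathbb C^{2\times2}$ set
\[
Q_\Phi(u,u'):=\int_\T dk\,\widehat u(k_-)^*\Phi(k)\widehat{u'}(k_+),\qquad Q_\Phi(u):=Q_\Phi(u,u).
\]
Then $|Q_\Phi(u,u')|\le\|\Phi\|_\infty\|u\|\|u'\|$ and $Q_I(u,u')=\sum_xe^{-2\pi i\eta x}u_x\cdot u'_x$. Since $u$ and $u'$ are real, the substitution $k\to-k$ gives
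\[
Q_\Phi(u,u')=Q_{\Phi^\sharp}(u',u),\qquad\Phi^\sharp(k):=\Phi(-k)^\top.
\]
Suppose that $b$ is bounded and $b(-k)=b(k)^*$. Then
\begin{align}\label{eq:wig}
\int_\T dk\,b(k)W_\e[\psi](\xi,k)=\frac\e2Q_{b(I+i\Omega)}(u)=\frac\e2Q_{(\operatorname{Re}b)I-(\operatorname{Im}b)\Omega}(u),
\end{align}
because the difference of the two symbols changes sign under $\sharp$.

By \eqref{eq:A} and Parseval's identity,
\[
\sum_x\widehat{A_xp}(k'_-)^*\widehat{A_xp}(k'_+)=\int_\T dk\,r(k_-,k_-')r(k_+,k'_+)\widehat p(k_-)^*\widehat p(k_+).
\]
It\^o's formula therefore gives
\begin{align}\label{eq:ito}
dQ_\Phi(u)=Q_{\cG\Phi}(u)\,dt+\sqrt\gamma\sum_xQ_{\Phi+\Phi^\sharp}(u,A_xu)\,dw_x,
\end{align}
where
\begin{align*}
\cG\Phi&:=G_-^\top\Phi+\Phi G_++\gamma(\cK\Phi_{22})\Pi,\\
\cK\varphi(k)&:=\int_\T dk'\,r(k_-,k'_-)r(k_+,k'_+)\varphi(k').
\end{align*}

\subsection{Delocalization of the energy}\label{sec:deloc}

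We first show that the scattered wave has a bounded spectrum, whatever the initial configuration.

\begin{lemma}\label{lem:scat}
For all $t\ge0$ we have $\|v(t)\|\le2$, $\E\|v(t)\|^2=\|u(0)\|^2-\|\bar u(t)\|^2$, and $\E|\widehat v(k,t)|^2\lesssim1$ for almost every $k$.
\end{lemma}

\begin{proof}
Duhamel's formula reads $v(t)=\sqrt\gamma\sum_x\int_0^te^{(t-t')G}A_xu(t')\,dw_x(t')$. In particular $\E v(t)=0$. The first two claims then follow from $\|u(t)\|=\|u(0)\|$ and $\|\bar u(t)\|\le1$. By \eqref{eq:A},
\begin{align}\label{eq:source}
\sum_x|\widehat{A_xp}(k)|^2=\int_\T dk'\,r(k,k')^2|\widehat p(k')|^2\lesssim|k|^2 .
\end{align}
The It\^o isometry and Lemma \ref{lem:damp} give $\E|\widehat v(k,t)|^2\lesssim\int_0^\infty dt'\,\gamma|k|^2e^{-c\gamma|k|^2t'}\lesssim1$.
\end{proof}

\begin{proposition}\label{prop:deloc}
If $\gamma\tau\ge1$, then
\[
\frac1\tau\int_0^\tau dt\,\E\sum_xp_x(t)^4\lesssim(\gamma\tau)^{-1/5}.
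\]
\end{proposition}

\begin{proof}
In Steps 1 and 2 the initial configuration is instead random, with $\|u(0)\|\le2$ and $\E|\widehat u(k,0)|^2\lesssim1$.

\emph{Step 1: dissipation of the four-point function.} Regard $u$ as a vector indexed by $\cI:=\Z\times\{1,2\}$. The group $\Z$ acts freely on $\cI^4$ by simultaneous shifts. The function
\[
\Xi_t(j_1,\dots,j_4):=\sum_{z\in\Z}\E[u_{j_1+z}(t)\cdots u_{j_4+z}(t)]
\]
is shift invariant, and is bounded by $16$ by H\"older's inequality. As a function on $\cI^4/\Z$, $\Xi_0$ consists of the Fourier coefficients on $\T^3$ of $\E[\widehat u(k_1)\otimes\dots\otimes\widehat u(k_4)]$, where $k_4=-k_1-k_2-k_3$ and $u=u(0)$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\|\Xi_0\|^2_{\ell^2(\cI^4/\Z)}\le\int_{\T^3}dk_1dk_2dk_3\,\E\Big[\prod_{n=1}^3|\widehat u(k_n)|^2\Big]\,\E|\widehat u(k_4)|^2\lesssim\E\|u\|^6\lesssim1 .
\]

For a matrix $N$ on $\cI$, let $N^{(4)}$ be the sum of the four copies of $N$ acting on the four tensor factors. Let $H$ be the antisymmetric matrix with symbol $\omega\Omega$, so that $G=H+\frac\gamma2\sum_xA_x^2$. By \eqref{eq:potter2}, $\omega$ is absolutely continuous and $\omega'\in\mathbb L^{1+c}(\T)$ for some $c>0$. By the Hausdorff--Young and H\"older inequalities, the Fourier coefficients of $\omega$ are summable. Thus the shift invariant matrix
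\[
\mathcal L:=H^{(4)}+\frac\gamma2\sum_x(A_x^{(4)})^2
\]
has uniformly summable rows and columns. It is therefore bounded on both $\ell^\infty(\cI^4/\Z)$ and $\ell^2(\cI^4/\Z)$. It\^o's formula, summed over $z$, gives $\Xi_t=\Xi_0+\int_0^tdt'\,\mathcal L\Xi_{t'}$. Uniqueness in $\ell^\infty$ shows that $\Xi_t=e^{t\mathcal L}\Xi_0$, which lies in $\ell^2(\cI^4/\Z)$.

The matrix $A_0^{(4)}$ only connects quadruples containing one of the sites $-1,0,1$, and $\Xi_t$ is square summable on that set. In computing the derivative of $\|\Xi_t\|^2$, the term $H^{(4)}$ drops out by antisymmetry. The sum over $x$ unfolds the quotient, and antisymmetry of $A_0^{(4)}$ gives
\[
\frac d{dt}\|\Xi_t\|^2_{\ell^2(\cI^4/\Z)}=\gamma\sum_{\cI^4}\Xi_t\,(A_0^{(4)})^2\Xi_t=-\gamma D_t,\qquad D_t:=\|A_0^{(4)}\Xi_t\|^2_{\ell^2(\cI^4)} .
\]
Hence $\gamma\int_0^\infty dt\,D_t\lesssim1$.

\emph{Step 2: a Nash type inequality.} Fix $t$ and put $\bc_n:=\sum_z\E[p_z(t)^2p_{z+n}(t)^2]$. Then $0\le\bc_n\le\bc_0$ and $\sum_n\bc_n\le16$. We claim that $\bc_0\lesssim D_t^{1/4}$, and we may assume $D_t\le1$.

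Every rotation $O$ of $(p_{x-1},p_x,p_{x+1})$ about $(1,1,1)$ equals $e^{\phi A_x}$ for some $|\phi|\le\pi/\sqrt3<2$. Differentiating in $\phi$ and using shift invariance, we get for every finitely supported tensor $U$
\begin{align}\label{eq:rot}
|\langle\Xi_t,O^{\otimes4}U-U\rangle|\le2\sqrt{D_t}\,\|U\| ,
\end{align}
where the pairing is the sum over $\cI^4$. Let $\mathbf 1_n$ be the unit vector of the coordinate $p_n$. For $n\ge1$, a cyclic permutation of the sites $n,n+1,n+2$ is such a rotation. It fixes $\mathbf 1_0$ and sends $\mathbf 1_n$ to $\mathbf 1_{n+1}$. Taking $U=\mathbf 1_0^{\otimes2}\otimes\mathbf 1_n^{\otimes2}$ gives $|\bc_{n+1}-\bc_n|\le2\sqrt{D_t}$. For every $N\ge1$, one of $\bc_1,\dots,\bc_N$ is at most $16/N$. Hence
\[
\bc_1+\bc_2\lesssim\inf_{N\ge1}\big(N^{-1}+N\sqrt{D_t}\big)\lesssim D_t^{1/4}.
\]
Next take $U=\mathbf 1_0^{\otimes4}$ and the rotation by $\pi$ on the sites $0,1,2$. It sends $\mathbf 1_0$ to $\frac13(-\mathbf 1_0+2\cdot\mathbf 1_1+2\cdot\mathbf 1_2)$. By \eqref{eq:rot},
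\begin{align*}
\bc_0&\le2\sqrt{D_t}+\frac1{81}\sum_z\E(-p_z+2p_{z+1}+2p_{z+2})^4\\
&\le2\sqrt{D_t}+\frac{33}{81}\bc_0+C\sqrt{\bc_0(\bc_1+\bc_2)} .
\end{align*}
Here each mixed monomial contains two distinct sites and was bounded by the Cauchy--Schwarz inequality. So $\bc_0\lesssim\sqrt{D_t}+\bc_1+\bc_2$, which proves the claim. Step 1 and Jensen's inequality now give, for all $\tau>0$,
\begin{align}\label{eq:flat}
\frac1\tau\int_0^\tau dt\,\E\sum_xp_x(t)^4\lesssim(\gamma\tau)^{-1/4}.
\end{align}

\emph{Step 3: arbitrary data.} We return to deterministic $u(0)$. Let $t_j:=j\tau/n$ for $0\le j\le n$. On $[t_j,t_{j+1}]$ write $u=u'+u''$, where $u'$ and $u''$ solve \eqref{eq:sde} starting at time $t_j$ from $v(t_j)$ and $\bar u(t_j)$ respectively. We estimate the three terms of $u=u'+(u''-\bar u)+\bar u$.

By Lemma \ref{lem:scat}, the bound \eqref{eq:flat} applies to $u'$. The same lemma applied to $u''$ gives
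\[
\E\|u''(t)-\bar u(t)\|^4\le4\big(\|\bar u(t_j)\|^2-\|\bar u(t_{j+1})\|^2\big),
\]
and the right sides sum over $j$ to at most $4$. Finally, by Lemma \ref{lem:damp},
\[
\sum_x|\bar u_x(t)|^4\le\sup_x|\bar u_x(t)|^2\le\int_\T dk\,|e^{tG(k)}|^2\lesssim(\gamma t)^{-1/2}.
\]
The time average in the proposition is therefore $\lesssim(n/\gamma\tau)^{1/4}+n^{-1}+(\gamma\tau)^{-1/2}$. Take $n=\lceil(\gamma\tau)^{1/5}\rceil$.
\end{proof}

\subsection{Estimate of the martingales}

\begin{proposition}\label{prop:mart}
Let $\eta\in\{0,\e\xi\}$ and $|\Phi|\le K\rho$. Then for each $u'\in\{\bar u,v,u\}$,
\[
\gamma\int_0^{T/f}dt\sum_x\E|Q_\Phi(u'(t),A_xu(t))|^2\lesssim K^2\kappa^{3/10}.
\]
\end{proposition}

\begin{proof}
It suffices to treat $K=1$ and $u'\in\{\bar u,v\}$. The vector $A_xu$ is supported on three sites and has total momentum zero. So it is a combination of $\mathbf 1_x-\mathbf 1_{x-1}$ and $\mathbf 1_{x+1}-\mathbf 1_x$, with coefficients bounded by $|p_{x-1}|+|p_x|+|p_{x+1}|$. With $y_x:=Q_\Phi(u',\mathbf 1_{x+1}-\mathbf 1_x)$ we get
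\[
\Sigma(t):=\sum_x|Q_\Phi(u',A_xu)|^2\lesssim\sum_x\sum_{|z-x|\le2}p_z^2|y_x|^2 .
\]
Up to phases, the $y_x$ are the Fourier coefficients of a function bounded by $2\pi|k_+|\rho(k)|\widehat{u'}(k_-)|$.

Let $u'=v$. By \eqref{eq:rho} and Lemma \ref{lem:scat}, $\|y\|_\infty^2\lesssim\kappa^3$ almost surely and $\E\|y\|^2\lesssim\kappa^3$. Hence
\[
\E\Sigma(t)\lesssim\E\Big[\Big(\sum_xp_x^4\Big)^{1/2}\|y\|_\infty\|y\|\Big]\lesssim\kappa^3\Big(\E\sum_xp_x(t)^4\Big)^{1/2}.
\]
Since $\gamma/f\asymp\kappa^{-3}$, Jensen's inequality and Proposition \ref{prop:deloc} with $\tau=T/f$ give the bound $\kappa^{3/10}$.

Let $u'=\bar u$. By Lemma \ref{lem:damp},
\[
\Sigma(t)\lesssim\|y\|_\infty^2\lesssim\int_\T dk\,(|k_-|^2+\eta^2)\rho(k)^2e^{-c\gamma|k_-|^2t}.
\]
By \eqref{eq:rho} it follows that $\gamma\int_0^{T/f}dt\,\Sigma(t)\lesssim(1+\eta^2\kappa^{-3})\int_\T\rho^2\lesssim\kappa$.
\end{proof}

\begin{lemma}\label{lem:low}
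For every $M\ge1$,
\begin{align}\label{eq:low}
\E\Big[\sup_{t\le T}\int_{|k|\le M\kappa}dk\,|\widehat v(k,t/f)|^2\Big]=o(1).
\end{align}
\end{lemma}

\begin{proof}
Call the integral $L(t)$. It equals $Q_\Phi(v(t/f))$ with $\eta=0$ and $\Phi=1_{\{|k|\le M\kappa\}}I$, and $|\Phi|\le M^\mu\rho$. We have $dv=Gv\,dt+\sqrt\gamma\sum_xA_xu\,dw_x$ and $G+G^\top\le0$. So It\^o's formula and \eqref{eq:source} give
\[
L(t)\le L(t')+CM^3(t-t')+\mathcal M(t)-\mathcal M(t'),\qquad t'\le t,
\]
where $\mathcal M(t):=2\sqrt\gamma\sum_x\int_0^{t/f}Q_\Phi(v,A_xu)\,dw_x$. By Proposition \ref{prop:mart} and Doob's inequality, $\E\sup_{t\le T}|\mathcal M(t)|=o(1)$. By Lemma \ref{lem:scat}, $\E L(t')\lesssim M\kappa$. Taking $t'$ in a grid of mesh $T/n$, we get
\[
\E\sup_{t\le T}L(t)\lesssim nM\kappa+M^3/n+o(1).
\]
Let $\e\to0$ and then $n\to\infty$.
\end{proof}

\subsection{Construction of the correctors}

For $|k|>|\eta|$ put
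\[
h:=\frac{\omega_+-\omega_-}{\gamma(R_++R_-)},\qquad d:=\frac{\omega_+-\omega_-}{\omega_++\omega_-},\qquad g:=\frac{R_+-R_-}{R_++R_-},
\]
and $\Lambda:=1+d^2-2gd$. Define
\[
B(k):=\frac1{\Lambda+h^2}\begin{pmatrix}1-d^2&h(1-d)\\-h(1+d)&\Lambda\end{pmatrix}\quad\text{for }|k|>|\eta|,
\]
and $B(k):=0$ for $|k|\le|\eta|$. When $|k|>|\eta|$, every point between $k_-$ and $k_+$ has distance between $\frac12|k|$ and $\frac32|k|$ from $0$. Thus $R_\pm\asymp|k|^2$, and
\begin{align}\label{eq:Lambda}
|d|\le1,\qquad\Lambda=(d-g)^2+1-g^2\asymp1,\qquad|d|\lesssim|k||h| .
\end{align}
We also put $h_0(\zeta):=\xi\sgn(\zeta)|\zeta|^{a-2}$ and
\[
B_0:=(\operatorname{Re}b_\xi)I-(\operatorname{Im}b_\xi)\Omega .
\]
For $\zeta\neq0$ this equals $(I+h_0\Omega)/(1+h_0^2)$.

\begin{lemma}\label{lem:B}
The symbol $B$ has the following properties.
\begin{enumerate}
\item[(a)] $G_-^\top B+BG_+=-2\gamma(R_++R_-)1_{\{|k|>|\eta|\}}\Pi$.
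\item[(b)] $|B-I|\lesssim\rho$ and $0\le1-B_{22}\lesssim\rho^2$.
\item[(c)] $\sup_{k\in\T}|B(k)-B_0(k/\kappa)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m:=\gamma(R_++R_-)$ and $\bar\omega:=\frac12(\omega_++\omega_-)$. Then $\omega_\pm=\bar\omega(1\pm d)$, $2\gamma R_\pm=m(1\pm g)$ and $mh=2\bar\omega d$. For $|k|>|\eta|$, the entries of $(\Lambda+h^2)(G_-^\top B+BG_+)$ are
\begin{align*}
(1,1):&\quad\bar\omega h[(1-d)(1+d)-(1+d)(1-d)]=0,\\
(1,2):&\quad\bar\omega(1-d)[(1+d)^2-\Lambda-2d(1+g)]=0,\\
(2,1):&\quad\bar\omega(1+d)[(1-d)^2-\Lambda+2d(1-g)]=0,\\
(2,2):&\quad\bar\omega h[(1-d)^2-(1+d)^2]-2m\Lambda=-2m(h^2+\Lambda).
\end{align*}

(b), (c) Write $\omega_+-\omega_-=\int_{k_-}^{k_+}\omega'$ and use \eqref{eq:scales}. The locally uniform convergence in $(h.3)$, together with $\eta=o(\kappa)$, gives $h(\kappa\zeta)\to h_0(\zeta)$ locally uniformly in $\zeta\ne0$. From \eqref{eq:potter2} and \eqref{eq:potter} respectively,
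\[
|h(k)|\lesssim(\kappa/|k|)^\mu\quad(|k|\ge2\kappa),\qquad|h(k)|\gtrsim(\kappa/|k|)^\mu\quad(|\eta|<|k|\le\kappa/2).
\]
By \eqref{eq:Lambda}, for $|k|>|\eta|$ we have
\[
|B|\lesssim\frac1{1+|h|},\qquad|B-I|\lesssim\min\{1,|h|\},\qquad1-B_{22}=\frac{h^2}{\Lambda+h^2}.
\]
This proves (b). For (c), fix $M\ge2$. If $|k|\le\kappa/M$, both $B(k)$ and $B_0(k/\kappa)$ are $O(M^{-\mu})$. If $|k|\ge M\kappa$, both are $I+O(M^{-\mu})$. In the remaining region, $h-h_0(k/\kappa)\to0$, $d\to0$ and $\Lambda\to1$ uniformly. Let $\e\to0$ and then $M\to\infty$.
\end{proof}

From now on $\lambda:=c_\sigma|\xi|^\sigma$.

\begin{proposition}\label{prop:eigen}
We have $\|f^{-1}\cG B+2\lambda\be_1\Pi\|_\infty\to0$.
\end{proposition}

\begin{proof}
Since $r$ is smooth,
\[
\cK1-2(R_++R_-)=-\frac12\int_\T dk'\,\big(r(k_+,k'_+)-r(k_-,k'_-)\big)^2=O(\eta^2).
\]
Also $R_\pm\lesssim\eta^2$ on $|k|\le|\eta|$. Lemma \ref{lem:B} (a) therefore gives
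\[
\cG B=-\gamma\cK(1-B_{22})\Pi+O(\gamma\eta^2),
\]
and $\gamma\eta^2=o(f)$ by \eqref{eq:rho}. With $k'=\kappa\zeta$,
\[
\frac\gamma f\cK(1-B_{22})(k)=\int_{|\zeta|\le\frac1{2\kappa}}d\zeta\,\frac{r(k_-,\kappa\zeta-\frac\eta2)\,r(k_+,\kappa\zeta+\frac\eta2)}{12\pi^2\kappa^2}\big(1-B_{22}(\kappa\zeta)\big).
\]
By Lemma \ref{lem:B} (b), the integrand is bounded by the integrable function $C(1+\zeta^2)\min\{1,|\zeta|^{-2\mu}\}$. For each $\zeta$, the fraction converges to $\frac{16}3\zeta^2\sin^4\pi k=2\zeta^2\be_1(k)$ uniformly in $k$. By Lemma \ref{lem:B} (c) and dominated convergence, the integral converges uniformly in $k$ to $2\be_1(k)$ times
\[
\int_\R d\zeta\,\frac{\zeta^2h_0^2}{1+h_0^2}=|\xi|^\sigma\int_\R d\zeta\,\frac{\zeta^2}{1+|\zeta|^{6/\sigma}}=c_\sigma|\xi|^\sigma .\qedhere
\]
\end{proof}

A second corrector expresses equipartition. It allows us to replace $2\be_1\Pi$ by $I$ away from $k=0$.

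\begin{lemma}\label{lem:Theta}
Fix $\delta\in(0,\frac12)$ and let $\chi:=1_{\{|k|>\delta\}}$. There are symbols $\Theta=\Theta_\e$ with $\|\Theta\|_\infty\le C_\delta$ such that
\[
\|\gamma^{-1}\cG\Theta-2(1-2\delta)\be_1\Pi+\chi I\|_\infty\to0 .
\]
\end{lemma}

\begin{proof}
Put
\[
\varphi:=\frac{2\chi-\beta\be_1}{4R},\qquad V:=\begin{pmatrix}\gamma^2R/\omega^2&\gamma/(2\omega)\\ \gamma/(2\omega)&0\end{pmatrix},\qquad\Theta:=\varphi I+\chi V,
\]
where the constant $\beta$ is chosen so that $\int_\T\be_1\varphi=0$. Then $|\Theta(k)|\le C_\delta|k|^2$.

Let $\cG_0$ and $\cK_0$ be the operators with $\eta=0$. We have $3\int\be_2\varphi=\int4R\varphi=2(1-2\delta)-\beta$. So \eqref{eq:rank2} gives $\cK_0\varphi=(2(1-2\delta)-\beta)\be_1$. Direct multiplication gives $G^\top+G=-4\gamma R\Pi$ and $G^\top V+VG=\gamma(2\Pi-I)$. Hence
\[
\gamma^{-1}\cG_0\Theta=(\cK_0\varphi-4R\varphi+2\chi)\Pi-\chi I=2(1-2\delta)\be_1\Pi-\chi I .
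\]
Finally, $|k|^2|\omega_\pm-\omega|\lesssim\e$. This follows from \eqref{eq:potter2} when $|k|>|\eta|$, and from the boundedness of $\omega$ otherwise. Since $R$ and $r$ are smooth, $\|\cG\Theta-\cG_0\Theta\|_\infty\le C_\delta\e=o(\gamma)$.
\end{proof}

\subsection{Proof of (1)}\label{sec:proof1}

We first show that
\begin{align}\label{eq:QB}
\E\sup_{t\le T}\big|Q_B(u(t/f))-e^{-\lambda t}Q_B(u(0))\big|=o(1).
\end{align}
Fix $\delta$ and let $B^\delta:=B+\lambda f\gamma^{-1}\Theta$, so that $\|B^\delta-B\|_\infty\le C_\delta\kappa^3$. By Proposition \ref{prop:eigen} and Lemma \ref{lem:Theta},
\[
\Psi:=f^{-1}\cG B^\delta+\lambda B^\delta=\lambda(B-\chi I)-4\lambda\delta\be_1\Pi+o(1)
\]
uniformly on $\T$. Put $X(t):=Q_{B^\delta}(u(t/f))$. By \eqref{eq:ito},
\[
X(t)=X(0)-\lambda\int_0^tdt'\,X(t')+\int_0^tdt'\,Q_\Psi(u(t'/f))+\mathcal M(t),
\]
where $\mathcal M$ is the martingale in \eqref{eq:ito} for $\Phi=B^\delta$, taken at time $t/f$. Solving this linear equation, we get
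\begin{align}\label{eq:gron}
\sup_{t\le T}|X(t)-e^{-\lambda t}X(0)|\le2\sup_{t\le T}|\mathcal M(t)|+2\int_0^Tdt\,|Q_\Psi(u(t/f))| .
\end{align}

Consider the martingale. Since $\rho\ge\kappa^3$, Lemma \ref{lem:B} (b) shows that $B^\delta+(B^\delta)^\sharp=2I+\Phi$ with $|\Phi|\le C_\delta\rho$. Proposition \ref{prop:mart} controls the contribution of $\Phi$. For the contribution of $I$, antisymmetry of $A_x$ gives
\[
Q_I(u,A_xu)=\sum_{|z-x|\le1}(e^{-2\pi i\eta z}-e^{-2\pi i\eta x})p_z(A_xp)_z .
\]
So $\sum_x|Q_I(u,A_xu)|^2\lesssim\eta^2$, and $\gamma\eta^2/f\to0$. Doob's inequality now yields $\E\sup_{t\le T}|\mathcal M(t)|=o(1)$.

Consider the drift. We write $u=\bar u+v$ and use Lemmas \ref{lem:scat} and \ref{lem:damp}:
\begin{align*}
\E|Q_{B-\chi I}(u(t/f))|&\le\frac12\sum_\pm\int_\T dk\,|B-\chi I|\,\E|\widehat u(k_\pm,t/f)|^2\\
&\lesssim\int_\T dk\,|B-\chi I|+\sum_\pm\sup_k|(B-\chi I)(k)|\,e^{-c|k_\pm|^2t/\kappa^3}.
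\end{align*}
The first term is $\lesssim\delta+\kappa$. For $|k|\le\kappa^{5/4}$ we have $\chi=0$, and $B=o(1)$ by Lemma \ref{lem:B} (c). For $|k|>\kappa^{5/4}$ we have $|k_\pm|\ge\frac12\kappa^{5/4}$, so the exponential is at most $e^{-ct/\sqrt\kappa}$. Thus the second term integrates in $t$ to $o(1)$.

The expectation of \eqref{eq:gron} is therefore at most $C\delta+o(1)$, with $C$ independent of $\delta$. Since $\|B^\delta-B\|_\infty\to0$ and $\delta$ is arbitrary, \eqref{eq:QB} follows.

Next, for $M\ge1$, Lemma \ref{lem:B} (b) gives
\begin{align*}
|Q_{I-B}(u)-Q_{I-B}(\bar u)|&=|Q_{I-B}(v,u)+Q_{I-B}(\bar u,v)|\\
&\lesssim M^{-\mu}+\Big(\int_{|k|\le(M+1)\kappa}dk\,|\widehat v|^2\Big)^{1/2}.
\end{align*}
Apply Lemma \ref{lem:low}, let $M\to\infty$ after $\e\to0$, and combine with \eqref{eq:QB}. We obtain
\[
\E\sup_{t\le T}\big|Q_I(u(t/f))-e^{-\lambda t}Q_B(u(0))-Q_{I-B}(\bar u(t/f))\big|=o(1).
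\]
By Lemma \ref{lem:B} (c) we may replace $B$ by $B_0(\cdot/\kappa)$. In view of \eqref{eq:wig}, this is statement (1). \qed

\subsection{Proof of (2)}

Fix $\xi\ne0$. We have $|\widehat{\bar u}(k,t)|\le|\widehat u(k,0)|$ and $|1-b_\xi(k/\kappa)|\lesssim\rho(k)$. So for $M\ge1$,
\[
\E\sup_{t\ge0}\Big|\int_\T dk\,\Big(1-b_\xi\Big(\frac k\kappa\Big)\Big)W_\e[\bar\psi(t)]\Big|\lesssim M^{-\mu}+\e\int_{|k|\le(M+1)\kappa}dk\,\E|\widehat\psi(k,0)|^2 .
\]
By \eqref{eq:thermal}, the left side tends to $0$. Note that the supremum includes $t=0$, where $\bar\psi=\psi$. Applying (1) conditionally on $\psi(0)$, we get
\begin{align}\label{eq:mode}
\E\sup_{t\le T}\Big|\frac\e2\sum_x\big(|\psi_x(t/f)|^2-e^{-\lambda t}|\psi_x(0)|^2\big)e^{-2\pi i\e\xi x}\Big|\to0 .
\end{align}
In the same way, \eqref{eq:low} and \eqref{eq:thermal} give
\[
\e\,\E\sup_{t\le T}\int_{|k|\le2\kappa}dk\,|\widehat\psi(k,t/f)|^2\to0.
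\]
By Proposition \ref{prop:energy}, either occurrence of $\frac12|\psi_x|^2$ in \eqref{eq:mode} may thus be replaced by $e_x$.

By conservation of energy, the left side of \eqref{eq:mode} is bounded uniformly in $\xi$ and $\e$. Integrating against $\widetilde J(-\xi)$ and using dominated convergence, we obtain \eqref{eq:main} for $J\in\mathbb S(\R)$. It extends to $C_0(\R)$ by density, because $P_t$ is a contraction and the total mass $\frac\e2\|\psi(0)\|^2$ has bounded expectation.

Finally, the set $\{P_tJ:t\le T\}$ is compact in $C_0(\R)$. It can be covered by finitely many small balls with centers in $\mathbb S(\R)$. Hence the convergence at time $0$ assumed in (1) or (2) of Theorem \ref{thm1} is uniform over this set. Both statements now follow from \eqref{eq:main}. \qed

\appendix

\section{Asymptotics of the dispersion relation}

\begin{lemma}\label{lem:disp}
For the potential \eqref{eq:poly} and every $\theta>1$, we have $\widehat\alpha\in C^1(\T\setminus\{0\})$. As $k\downarrow0$,
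\[
\widehat\alpha'(k)\sim\begin{cases}(\theta-1)C(\theta)k^{\theta-2}&1<\theta<3,\\2C(3)k|\log k|&\theta=3,\\2C(\theta)k&\theta>3.\end{cases}
\]
Consequently $\widehat\alpha(k)-\nu$ is asymptotic to $C(\theta)k^{\theta-1}$, $C(3)k^2|\log k|$ and $C(\theta)k^2$ respectively.
\end{lemma}

\begin{proof}
Let $\phi=2\pi k\in(0,2\pi)$. From $\Gamma(\theta-1)x^{1-\theta}=\int_0^\infty dt\,t^{\theta-2}e^{-tx}$ and Tonelli's theorem,
\[
\widehat\alpha(k)-\nu=\frac2{\Gamma(\theta-1)}\int_0^\infty dt\,t^{\theta-2}\sum_{x\ge1}e^{-tx}\frac{1-\cos x\phi}x .
\]
The derivative in $\phi$ of the inner sum is
\[
\sum_{x\ge1}e^{-tx}\sin x\phi=\frac{\sin\phi}{2\cosh t-2\cos\phi}.
\]
It is $O(e^{-t})$ for $t>0$, locally uniformly in $\phi\in(0,2\pi)$. Hence $\widehat\alpha$ is $C^1$ away from $0$, and
\[
\widehat\alpha'(k)=\frac{4\pi}{\Gamma(\theta-1)}\int_0^\infty dt\,\frac{t^{\theta-2}\sin\phi}{4\sinh^2\frac t2+4\sin^2\frac\phi2}.
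\]
For $\phi\le\pi$ the denominator is $\gtrsim t^2+\phi^2$, and it is $\sim t^2+\phi^2$ as $(t,\phi)\to0$.

If $\theta<3$, substitute $t\to\phi t$. By dominated convergence, the integral is asymptotic to
\[
\phi^{\theta-2}\int_0^\infty dt\,\frac{t^{\theta-2}}{1+t^2}=\frac{\pi\phi^{\theta-2}}{2\sin\frac{\pi(\theta-1)}2}.
\]
If $\theta=3$, fix a small $t_0>0$. The range $t>t_0$ contributes $O(\phi)$, while $\int_0^{t_0}dt\,t\phi/(t^2+\phi^2)\sim\phi|\log\phi|$. Letting $t_0\to0$ shows that the integral is asymptotic to $\phi|\log\phi|$. If $\theta>3$, the Fourier series of $\widehat\alpha$ can be differentiated twice, and $\widehat\alpha''(0)=2C(\theta)$. The last assertion follows by integration.
\end{proof}

\section{Damping of the mean wave}

\begin{lemma}\label{lem:damp}
For $t\ge0$, $k\in\T$ and $\gamma\le\gamma_0$, we have $|e^{tG(k)}|\le1$ and $|e^{tG(k)}|\lesssim e^{-c\gamma|k|^2t}$.
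\end{lemma}

\begin{proof}
The first bound follows from $G+G^\top\le0$. For the second, let $k\ne0$ and $m:=2\gamma R(k)$. There is $L\ge1$, independent of $k$ and $\gamma$, with $m\le L\omega$. Let $\vartheta:=1/(2L^2)$. For a real solution $(l,p)$ of $\dot l=\omega p$, $\dot p=-\omega l-mp$, put
\[
N:=l^2+p^2+2\vartheta\frac m\omega lp .
\]
Then $\frac12(l^2+p^2)\le N\le\frac32(l^2+p^2)$. Using $2L|lp|\le l^2+L^2p^2$,
\[
\dot N=-m\Big[2\vartheta l^2+(2-2\vartheta)p^2+2\vartheta\frac m\omega lp\Big]\le-\vartheta m(l^2+p^2).
\]
The claim follows from Gronwall's inequality and $R(k)\gtrsim|k|^2$.
\end{proof}

\section{Proof of Proposition \ref{prop:energy}}\label{app:energy}

We use the notation of Section 6. By Parseval's identity, $2\sum_xe_xe^{-2\pi i\eta x}=Q_{\operatorname{diag}(F,1)}(u)$, where
\begin{align*}
F&=\frac1{\omega_+\omega_-}\Big(\nu+\frac12\sum_{z\ne0}|\alpha_z|(e^{2\pi ik_-z}-1)^*(e^{2\pi ik_+z}-1)\Big)\\
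&=\frac{\omega_+^2+\omega_-^2-(\widehat\alpha(\eta)-\nu)}{2\omega_+\omega_-}.
\end{align*}
The first expression and the Cauchy--Schwarz inequality give $|F|\le1$. The second then gives
\[
0\le1-F\le\min\Big\{2,\frac{\widehat\alpha(\eta)-\nu}{2\omega_+\omega_-}\Big\}.
\]
The region $|k|<\kappa$ therefore contributes at most $\int_{|k|\le2\kappa}dk\,|\widehat\psi|^2$ to the quantity in the proposition. It remains to show that $\sup_{|k|\ge\kappa}(1-F)\to0$.

If $\nu>0$, this follows from $\omega\ge\sqrt\nu$ and the continuity of $\widehat\alpha$. Let $\nu=0$. Then $\omega$ is increasing on $[0,k_0]$ and bounded below on $[k_0,\frac12]$. So $\omega_\pm\ge\omega(\kappa/2)$ for $|k|\ge\kappa$ and small $\e$. With $\vartheta:=2|\eta|/\kappa\to0$, the bound \eqref{eq:potter} gives
\[
\omega(\eta)=\vartheta\int_0^{\kappa/2}dk\,\omega'(\vartheta k)\le2\vartheta^{1+a_-}\omega(\kappa/2).
\]
Hence $1-F\le2\vartheta^{2(1+a_-)}\to0$ on $|k|\ge\kappa$. \qed

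\begin{thebibliography}{99}
\bibitem{BBO} {\sc G. Basile, C. Bernardin, S. Olla} : {\em Thermal conductivity for a momentum conservative model}. Commun. Math. Phys. \textbf{287}, 67--98 (2009)
\bibitem{BOS} {\sc G. Basile, S. Olla, H. Spohn} : {\em Energy transport in stochastically perturbed lattice dynamics}. Arch. Ration. Mech. Anal. \textbf{195}, 171--203 (2010)
\bibitem{BGJ} {\sc C. Bernardin, P. Gon\c{c}alves, M. Jara} : {\em 3/4-fractional superdiffusion in a system of harmonic oscillators perturbed by a conservative noise}. Arch. Ration. Mech. Anal. \textbf{220}, 505--542 (2016)
\bibitem{BGT} {\sc N. H. Bingham, C. M. Goldie, J. L. Teugels} : {\em Regular Variation}. Cambridge University Press (1987)
\bibitem{DZ} {\sc G. Da Prato, J. Zabczyk} : {\em Stochastic Equations in Infinite Dimensions}. Cambridge University Press (1992)
\bibitem{KJO} {\sc M. Jara, T. Komorowski, S. Olla} : {\em Limit theorems for additive functionals of a Markov chain}. Ann. Appl. Probab. \textbf{19}, 2270--2300 (2009)
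\bibitem{JKO} {\sc M. Jara, T. Komorowski, S. Olla} : {\em Superdiffusion of energy in a chain of harmonic oscillators with noise}. Commun. Math. Phys. \textbf{339}, 407--453 (2015)
\bibitem{KO} {\sc T. Komorowski, S. Olla} : {\em Ballistic and superdiffusive scales in macroscopic evolution of a chain of oscillators}. Nonlinearity \textbf{29}, 962--999 (2016)
\bibitem{KO26} {\sc T. Komorowski, S. Olla} : {\em Boundary thermalization in superdiffusive energy transport}. arXiv:2607.13229
\bibitem{KOS} {\sc T. Komorowski, S. Olla, M. Simon} : {\em The hydrodynamic limit for the energy transport in a stochastically perturbed harmonic chain of oscillators}. arXiv:2609.11229
\bibitem{M} {\sc A. Mellet} : {\em Fractional diffusion limit for collisional kinetic equations: a moments method}. Indiana Univ. Math. J. \textbf{59}, 1333--1360 (2010)
\bibitem{Su} {\sc H. Suda} : {\em A family of fractional diffusion equations derived from stochastic harmonic chains with long-range interactions}. Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{57}(4), 2268--2314 (2021); references are to arXiv:1912.01753
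\bibitem{Su2} {\sc H. Suda} : {\em Superballistic and superdiffusive scaling limits of stochastic harmonic chains with long-range interactions}. arXiv:2102.02954
\end{thebibliography}

\end{document}
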